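\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,linesnumbered,noline]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Truthful Nonclairvoyant Multidimensional Scheduling\\
with a Constant Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cluster schedulers rely on jobs to declare their resource demands. Dominant
Resource Fairness (DRF) is popular because a false declaration cannot improve
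a job's current allocation, but with $D$ resources its competitive ratio for
total completion time is $\Theta(\sqrt D)$. Proportional Fairness (PF) is
$O(1)$-competitive, but it rewards false declarations. We ask whether a
scheduler can be both truthful and $O(1)$-competitive when each job wants to
finish as early as possible.

For such jobs, even DRF is not truthful. We show that under every algorithm
that is Pareto efficient and has sharing incentive at all times, one of $n$
jobs can finish earlier by a factor of $\Omega(\sqrt n)$ by lying. Our main
result is a deterministic nonclairvoyant algorithm without payments that is
exactly truthful and $O(1)$-competitive, for any number of resources and
arbitrary release times. No job can finish earlier by misrepresenting its
demands, rate cap, or size, or by delaying its arrival. For the $\ell_q$ norm
of completion times the ratio is $O(q)$, which is the best dimension-free
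bound for deterministic nonclairvoyant algorithms even without incentive
constraints. The main tool is a variant of PF whose whole execution is
stable under the removal of any one job.
\end{abstract}

\section{Introduction}

A job in a shared computing system needs several resources at once, such as
processors, memory, and the bandwidth of each link on a route.
\emph{Multidimensional scheduling} describes the job by a demand vector over
$D$ resources and asks how fast to run each job at each time. With $D$
unrestricted, this is the polytope scheduling problem of Im, Kulkarni, and
Munagala~\cite{IKM18}. The scheduler lacks two kinds of information. It is
\emph{nonclairvoyant}, so it learns the size of a job only when the job ends.
It also has to take demand vectors from users, who may report whatever serves
them best.

The two leading policies each handle one of these difficulties well.
\emph{Proportional Fairness} (PF)~\cite{KMT98} maximizes the product of the
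rates. It is $O(1)$-competitive for total completion
time~\cite{IKM18,JLM26}, and J\"ager, Lindermayr, and Zondervan~\cite{JLZ26}
recently lowered the bound to $4$. However, users can manipulate
it~\cite{GZH+11}. \emph{Dominant Resource Fairness} (DRF)~\cite{GZH+11}
equalizes the largest resource shares of the jobs. It is strategy-proof,
envy-free, and Pareto efficient, and it has sharing incentive. However, Blue,
Im, and Lindermayr~\cite{BIL26} showed that its competitive ratio is
$\Theta(\sqrt D)$, and more generally
$\Theta(\min\{qD^{1/(q+1)},D\})$ for the $\ell_q$ norm of completion times.

It is tempting to close this gap with the \emph{Partial Allocation} (PA)
mechanism of Cole, Gkatzelis, and Goel~\cite{CGG13}, which is strategy-proof
and gives each job a $1/e$ fraction of its PF rate. But the incentive
guarantees of DRF and PA concern one allocation to a fixed set of jobs. In a
schedule, a report also changes when the other jobs finish, and hence whom
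the job competes with later. A job can accept a lower rate now in order to
keep alive another job that will hold back its rivals. A job that cares about
its completion time will make this trade, and a performance guarantee that
assumes honest reports then no longer applies. We are thus led to the
following question.
\begin{quote}
\emph{Is there an $O(1)$-competitive nonclairvoyant scheduler under which no
job can finish earlier by lying?}
\end{quote}

\subsection{Our Results}

The answer is yes. We call an algorithm \emph{truthful} if no job can lower
its completion time by reporting a false demand vector or rate cap, by
pretending to have a different size, by delaying its arrival, or by any
combination of these. There are no payments.

\paragraph{Truthfulness at a constant cost.}
We give a deterministic nonclairvoyant algorithm, \emph{Leave-One-Out
Fairness} (LOF), that is truthful and $O(1)$-competitive for total completion
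time. For each real $q\geq1$, its version for the $\ell_q$ norm is truthful
and has competitive ratio
\[
    O(q),
\]
for every $D$ and with arbitrary release times
(Theorem~\ref{thm:main}). No deterministic nonclairvoyant algorithm, truthful
or not, has a bound $o(q)$ that is independent of $D$
(Proposition~\ref{prop:lower}). Truthfulness therefore costs only a constant
factor for every norm. We are not aware of an earlier algorithm that is
truthful in this sense and has a competitive ratio of $o(\sqrt D)$.

\paragraph{The standard policies are not truthful.}
Two of the four axioms of DRF already conflict with truthfulness. If an
algorithm is Pareto efficient and has sharing incentive at every instant, then
a job can lower its completion time by a factor of $\Omega(\sqrt n)$ by asking
for a resource that it does not need (Theorem~\ref{thm:impossible}). This
holds for three resources and covers DRF, PF, and even offline algorithms.
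For DRF the factor can be $\Omega(n)$, with all jobs released together
(Proposition~\ref{prop:drf}). Running PA at every instant is not truthful
either (Proposition~\ref{prop:pa}).

\paragraph{Approximate sharing incentive.}
For every $\varepsilon\in(0,1]$, we can also guarantee each job a
$1-\varepsilon$ fraction of an equal share among the jobs released so far.
The resulting algorithm is still exactly truthful, and its ratio is
$O(q/\varepsilon)$ (Corollary~\ref{cor:sharing}).

These are results on what is possible in principle. Our explicit ratio is
$10^4q$, and we have not optimized it. Like PA, LOF leaves capacity unused,
and we do not claim that it is envy-free. As in~\cite{BIL26}, the jobs are
unweighted.

\subsection{Overview of the Analysis}

\paragraph{Menus, and why they are hard to compute.}
Suppose that at each time we offer job $j$ a menu of resource bundles and give
it the one it likes best. If no menu, present or future, depends on anything
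that $j$ does, then $j$ has no reason to lie. So the menus of $j$ should be
computed from a simulation of the instance without $j$.

This runs into two obstacles. First, the menus of the $n$ jobs come from $n$
different simulations, and the chosen bundles must fit together. Second, a
nonclairvoyant scheduler may be unable to carry out the simulation. If job $k$
would have run much faster without $j$, then the simulation needs to know
whether $k$ would have finished, and the real schedule has not processed $k$
far enough to tell. Both obstacles disappear if the simulated process is
\emph{stable}, in the sense that removing one job changes the service of each
unfinished job by at most a constant factor, at all times. The usual execution
of PF gives no such control, because a small delay can decide whether a job
leaves or lingers, and the effect then spreads.

\paragraph{A stable form of Proportional Fairness.}
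We work in rounds of geometrically growing length. In each round, the
simulation computes a \emph{plan} $z$, which assigns work $z_k$ to each
released job $k$. Instead of being finished or unfinished, job $k$ has a
\emph{doubt} $h_k\in[0,1]$, and the plan maximizes
\[
    \sum_k \Bigl(h_k^2\ln z_k+(1-h_k^2)\ln\min\{z_k,p_k\}\Bigr),
\]
where $p_k$ is the size of $k$. At $h_k=1$ this is the PF objective and does
not involve $p_k$. At $h_k=0$ the plan sees no value in giving $k$ more than
$p_k$. The next doubt is $\frac12\ln(p_k/z_k)$, truncated to $[0,1]$. Thus the
doubt starts to fall shortly before the plan reaches the size of the job. The
real schedule can afford this foresight by running a constant factor ahead of
the plan.

\paragraph{Contraction.}
Compare the simulations with and without $j$, and let $E$ be the squared
Euclidean distance between their doubt vectors. Adding the optimality
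conditions of the two plans shows that the squared logarithmic differences of
the plans sum to at most $E+1$, where the sum is over the jobs that one of the
plans leaves incomplete. The $1$ accounts for job $j$. Only these jobs can
have different doubts in the next round, and the update has slope $\frac12$.
The next distance is therefore at most $(E+1)/4$. Hence $E\leq1/3$ in every
round, whatever the number of jobs, resources, and rounds.

\paragraph{Menus and completion times.}
The menu of $j$ consists of the bundles whose removal costs the other jobs at
most one unit of the objective, in the simulation without $j$. By stability,
the best bundle in the menu is within a constant factor of what the full
simulation plans for $j$. This gives feasibility, and it keeps the real
schedule ahead of all simulations. Finally, the number of jobs with positive
doubt falls by a factor of four per round, up to an additive term that is
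proportional to the number of jobs unfinished in an optimal schedule. Summing
over the rounds gives the competitive ratio.

\subsection{Other Related Work}

The closest earlier mechanism is PA~\cite{CGG13}. From it we take the idea of
limiting a job by the loss in logarithmic welfare that it causes the others,
and the bound $\hat z_j\leq\xi\leq e\hat z_j$ in the proof of
Lemma~\ref{lem:rates} is a version of its analysis. Themis~\cite{MBS+20} runs
PA repeatedly to schedule GPU clusters. Obtaining truthfulness from menus that
do not depend on the agent's own report is classical~\cite{Ham79}, and
geometric rounds are a standard device for completion-time
objectives~\cite{HSSW97}. Differential privacy also limits the influence of a
single agent, and it yields approximate truthfulness through
randomization~\cite{MT07,HHRW16}. We use a much weaker, deterministic form of
stability, and we use it only to make exactly truthful menus feasible and
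computable. The doubt process and its contraction are the new ingredients.

Parkes, Procaccia, and Shah~\cite{PPS15} extend the static guarantees of DRF
to zero demands and coalitions. Narayana and Kash~\cite{NK21} study jobs with
a finite amount of work. They report that DRF keeps its incentive properties
in their model, and they propose a more efficient rule that is not
strategy-proof. Our manipulations of DRF rely on zero demands and on the later
stages of progressive filling. Freeman et al.~\cite{FZCL18} and Fikioris,
Agarwal, and Tardos~\cite{FAT21} study users with changing demands who want to
maximize their total allocation. They show that max-min fairness with memory
can be manipulated, and the latter work bounds the gain. Neither considers
completion times.

Strategic jobs have also been studied in online machine scheduling, for
example with deadlines and payments~\cite{Por04}, with posted prices for
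makespan~\cite{FFR17}, and with menus of time slots for total completion
time~\cite{EFFT18}. The private information there is a size, value, deadline,
or vector of processing times. Our lower bound adapts the makespan
construction of Shmoys, Wein, and Williamson~\cite{SWW95} for related
machines.

\subsection{Organization of the Paper}

Section~\ref{sec:model} defines truthfulness and the algorithm.
Section~\ref{sec:main} proves the main theorem and the lower bound in $q$.
Section~\ref{sec:fairness} studies sharing incentive and Pareto efficiency.
The examples for DRF and PA are in Appendix~\ref{app:examples}.

\section{Model and Algorithm}
\label{sec:model}

\subsection{Multidimensional Scheduling with Strategic Jobs}

We use the scheduling model of~\cite{BIL26}. There are $D$ resources of
capacity one and $n$ jobs. The \emph{type} of job $j$ consists of a release
time $r_j\geq0$, a size $p_j>0$, a rate cap $u_j>0$, and a demand vector
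$a_j\in[0,1]^D$ with $\lVert a_j\rVert_\infty=1$. The normalization only fixes
the unit in which the work of $j$ is measured. At time $\tau$, a schedule runs
job $j$ at a rate $x_j(\tau)\in[0,u_j]$ by giving it the \emph{bundle}
$x_j(\tau)a_j$. The bundles must satisfy $\sum_jx_j(\tau)a_j\leq\mathbf 1$,
where vector inequalities are coordinatewise. The completion time $C_j$ is the
first time at which $j$ has received $p_j$ units of work. The set of
\emph{active} jobs is $A(\tau):=\{j:r_j\leq\tau<C_j\}$, and all other jobs have
rate zero.

A \emph{nonclairvoyant} algorithm learns $a_j$ and $u_j$ at time $r_j$, and it
learns $p_j$ at time $C_j$. It is \emph{$\mu$-competitive} for the $\ell_q$
norm if $\lVert C\rVert_q\leq\mu\lVert C^*\rVert_q$ for every instance and the
completion times $C^*$ of every schedule for that instance. The case $q=1$ is
total completion time. We assume that convex programs can be solved exactly.

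A job that holds an arbitrary bundle $b\in\R_{\geq0}^D$ makes progress at rate
\[
    f_j(b):=\max\{s\in[0,u_j]:sa_j\leq b\}.
\]

\begin{definition}[Truthfulness]
A \emph{deviation} of job $j$ in an instance $I$ replaces its type by any type
$(r_j',p_j',u_j',a_j')$ with $r_j'\geq r_j$. Let $x_j'(\tau)$ be the rate of
$j$ when the algorithm is run on the modified instance. The \emph{true
completion time} under the deviation is the first time at which the integral
of $f_j(x_j'(\tau)a_j')$ reaches $p_j$, or $\infty$ if there is no such time.
The algorithm is \emph{truthful} if, for every instance, job, and deviation,
this time is at least the completion time of $j$ on $I$.
\end{definition}

For a nonclairvoyant algorithm, choosing $p_j'$ amounts to choosing when to
announce completion. The definition lets the deviating job know the whole
instance, including all sizes and future arrivals.

\subsection{Leave-One-Out Fairness}
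\label{sec:algorithm}

The algorithm has two parameters, the norm $q\geq1$ and a number
$\beta\geq5$. The reader may take $\beta=5$; larger values are needed only for
Corollary~\ref{cor:sharing}. We first define the rates as a function of the
whole instance $I$. Lemma~\ref{lem:implementation} will show that a
nonclairvoyant scheduler can compute them.

\paragraph{Rounds.}
For every integer $t$, let
\[
    T_t:=2^{t/q}\quad\text{and}\quad s_t:=\gamma T_t,
    \qquad\text{where}\quad\gamma:=\frac{40\beta}{2^{1/q}-1}.
\]
\emph{Round $t$} is the interval $[s_t,s_{t+1})$, which has length
$40\beta T_t$. Let $J_t:=\{j:r_j\leq s_t\}$. This set includes jobs that have
already completed.

\paragraph{Plans.}
For a set $J$ of jobs, let
\[
    P_t(J):=\Bigl\{z\in\R_{\geq0}^J:\ \sum_{k\in J}z_ka_k\leq T_t\mathbf 1
    \text{ and }z_k\leq\beta u_kT_t\text{ for all }k\in J\Bigr\}.
\]
Given a \emph{doubt} $h_k\in[0,1]$ for each $k\in J$, define
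\[
    F_h(z):=\sum_{k\in J}\phi_k(z_k),\qquad
    \phi_k(y):=h_k^2\ln y+(1-h_k^2)\ln\min\{y,p_k\},
\]
with $\phi_k(0):=-\infty$. The \emph{plan} for $(J,h)$ in round $t$ is the
maximizer of $F_h$ over $P_t(J)$ that satisfies $z_k\leq p_k$ whenever
$h_k=0$. This condition does not change the maximum value, and $F_h$ is
strictly concave on the positive vectors that satisfy it. The plan is
therefore unique, and all its coordinates are positive.

\paragraph{Simulations.}
The \emph{simulation} of $I$ is the sequence $(h^t,z^t)_{t\in\Z}$ in which
$z^t$ is the plan for $(J_t,h^t)$ in round $t$, and
\begin{equation}
\label{eq:update}
    h_k^{t+1}=
    \begin{cases}
        \min\bigl\{1,\max\bigl\{0,\tfrac12\ln(p_k/z_k^t)\bigr\}\bigr\}
            &\text{if }k\in J_t,\\
        1&\text{otherwise.}
    \end{cases}
\end{equation}
Plans are not cumulative: each round plans the jobs from scratch. Since
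$\lVert a_k\rVert_\infty=1$, every plan has $z_k^t\leq T_t$. If
$T_t\leq e^{-2}\min_kp_k$, then \eqref{eq:update} thus gives
$h^{t+1}=\mathbf 1$ regardless of $h^t$. Hence there is exactly one such
sequence, and all doubts equal one for all sufficiently small $t$.

\paragraph{Menus.}
Let $I-j$ be the instance without job $j$, and let
$(\tilde h^t,\tilde z^t)_{t\in\Z}$ be its simulation. The \emph{menu} $M_j^t$
is the set of bundles $b\in\R_{\geq0}^D$ for which some
$y\in P_t(J_t\setminus\{j\})$ satisfies
\begin{equation}
\label{eq:menu}
    \sum_{k\in J_t\setminus\{j\}}y_ka_k+\beta T_tb\leq T_t\mathbf 1
    \qquad\text{and}\qquad
    F_{\tilde h^t}(y)\geq F_{\tilde h^t}(\tilde z^t)-1.
\end{equation}
The menu is compact, contains $0$, and is downward closed in $\R_{\geq0}^D$.
It is a function of $I-j$ and $t$ alone. The rate of $j$ in round $t$ is
\begin{equation}
\label{eq:rate}
    x_j^t:=\max\{s\in[0,u_j]:sa_j\in M_j^t\}.
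\end{equation}

\begin{algorithm}[H]
    \caption{Round $t$ of Leave-One-Out Fairness}
    Advance the simulation of $I$ and the simulations of $I-j$, for
    $j\in J_t$, to round $t$\;
    \ForEach{job $j\in J_t$ that has not completed by time $s_t$}{
        Compute $x_j^t$ from the simulation of $I-j$ by \eqref{eq:menu} and
        \eqref{eq:rate}\;
        Run $j$ at rate $x_j^t$ until it completes or the round ends\;
    }
\end{algorithm}

A job released in the interior of a round waits for the next one. Each round
requires at most $2n+1$ convex programs.

\section{Truthful Scheduling for Completion Times}
\label{sec:main}

\subsection{Upper Bound}

\begin{theorem}
\label{thm:main}
Let $q\geq1$ and $\beta\geq5$. For every number of resources and arbitrary
release times, LOF is nonclairvoyant and truthful, uses at most $5/\beta$ of
each resource at any time, and is $2000\beta q$-competitive for the $\ell_q$
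norm of completion times. In particular, $\beta=5$ gives the ratio $10^4q$.
\end{theorem}

We first compare two plans and deduce that the simulation is stable. Next, we
show that the real rates follow the simulation of $I$, which makes the
algorithm feasible and nonclairvoyant. Truthfulness is then immediate from the
menus. The last step compares the simulation with an arbitrary schedule.

\subsubsection{Comparing two plans}

Every plan is a weighted PF allocation, with weights that depend on the plan
itself.

\begin{lemma}[Optimality conditions]
\label{lem:kkt}
Let $z$ be the plan for $(J,h)$ in round $t$. There are weights
$w_k\in[h_k^2,1]$, with $w_k=1$ if $z_k<p_k$ and $w_k=h_k^2$ if $z_k>p_k$,
such that
\begin{align}
    \sum_{k\in J}w_k\Bigl(\frac{y_k}{z_k}-1\Bigr)&\leq0
        &&\text{for every }y\in P_t(J),\label{eq:pf}\\
    \phi_k(y)-\phi_k(z_k)&\leq w_k\Bigl(\frac{y}{z_k}-1\Bigr)
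        &&\text{for every }k\in J\text{ and }y\geq0.\label{eq:super}
\end{align}
\end{lemma}

\begin{proof}
The function $F_h$ is concave and finite on the open positive orthant, which
meets the polytope $P_t(J)$. By the first-order optimality condition for such
programs~\cite[Theorem~27.4]{Roc70}, $F_h$ has a supergradient $g$ at $z$ with
$\langle g,y-z\rangle\leq0$ for all $y\in P_t(J)$. Since $F_h$ is separable,
$g_k$ is a supergradient of $\phi_k$ at $z_k$. The derivative of $\phi_k$ at
$y$ is $1/y$ for $y<p_k$ and $h_k^2/y$ for $y>p_k$. Hence $w_k:=g_kz_k$ has
the stated properties.
\end{proof}

For $y,y'>0$, define
\[
    \Delta(y,y'):=\frac y{y'}+\frac{y'}y-2.
\]
This quantity increases with $|\ln(y/y')|$. Since $2\cosh v-2\geq v^2$, it is
at least $\ln^2(y/y')$.

\begin{lemma}[Comparison]
\label{lem:compare}
Let $\tilde J\subseteq J$, and let $z$ and $\tilde z$ be the plans for $(J,h)$
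and $(\tilde J,\tilde h)$ in the same round. Call a job $k\in\tilde J$
\emph{open} if $\min\{z_k,\tilde z_k\}<p_k$ or $h_k=\tilde h_k=1$. Then
\[
    \sum_{k\text{ open}}\Delta(z_k,\tilde z_k)
    \leq|J\setminus\tilde J|+\sum_{k\in\tilde J}(h_k-\tilde h_k)^2.
\]
\end{lemma}

\begin{proof}
Let $w$ and $\tilde w$ be the weights from Lemma~\ref{lem:kkt}. Apply
\eqref{eq:pf} for $z$ to the vector $\tilde z$ extended by zeros, and apply it
for $\tilde z$ to the restriction of $z$ to $\tilde J$. Adding the two
inequalities gives
\begin{equation}
\label{eq:sum}
    \sum_{k\in\tilde J}\eta_k\leq\sum_{k\in J\setminus\tilde J}w_k
    \leq|J\setminus\tilde J|,
    \qquad\text{where}\quad
    \eta_k:=w_k\Bigl(\frac{\tilde z_k}{z_k}-1\Bigr)
        +\tilde w_k\Bigl(\frac{z_k}{\tilde z_k}-1\Bigr).
\end{equation}
It suffices to show that $\eta_k\geq\Delta(z_k,\tilde z_k)$ if $k$ is open and
that $\eta_k\geq-(h_k-\tilde h_k)^2$ otherwise. Both claims are symmetric in
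the two plans and trivial if $z_k=\tilde z_k$. So assume that
$\rho:=\tilde z_k/z_k>1$, and write
$\eta_k=w_k(\rho-1)-\tilde w_k(1-1/\rho)$.

If $k$ is open, then $z_k<p_k$ or $h_k=1$, so $w_k=1$. As $\tilde w_k\leq1$,
we get $\eta_k\geq\rho+1/\rho-2=\Delta(z_k,\tilde z_k)$.

If $k$ is not open, then $\tilde z_k>z_k\geq p_k$, so
$\tilde w_k=\tilde h_k^2$. As $w_k\geq h_k^2$, we get
\[
    \eta_k\geq h_k^2\rho+\frac{\tilde h_k^2}{\rho}-h_k^2-\tilde h_k^2
    \geq2h_k\tilde h_k-h_k^2-\tilde h_k^2=-(h_k-\tilde h_k)^2.\qedhere
\]
\end{proof}

\subsubsection{Stability of the simulation}

From now on, $(h^t,z^t)$ is the simulation of $I$. Once a job $j$ is fixed,
$(\tilde h^t,\tilde z^t)$ is the simulation of $I-j$.

\begin{lemma}[Stability]
\label{lem:stability}
For every job $j$ and round $t$,
\begin{equation}
\label{eq:stable}
    \sum_{k\neq j}(h_k^t-\tilde h_k^t)^2\leq\frac13.
\end{equation}
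Moreover, every $k\in J_t\setminus\{j\}$ with $z_k^t<p_k$ satisfies
$\tilde z_k^t\leq3z_k^t$.
\end{lemma}

\begin{proof}
For all sufficiently small $t$, all doubts equal one and \eqref{eq:stable}
holds. Suppose that it holds for $t$. Lemma~\ref{lem:compare} with $J=J_t$ and
$\tilde J=J_t\setminus\{j\}$ gives
\begin{equation}
\label{eq:open}
    \sum_{k\text{ open}}\Delta(z_k^t,\tilde z_k^t)\leq1+\frac13=\frac43.
\end{equation}
A job with $z_k^t<p_k$ is open, and $\Delta(3,1)=4/3$. This proves the second
claim for round $t$.

Now consider the next doubts of a job $k\neq j$. If $k\notin J_t$, both are
one. If $k\in J_t$ is not open, then both plans give it at least $p_k$, so
both are zero. If $k$ is open, then \eqref{eq:update} gives
\[
    (h_k^{t+1}-\tilde h_k^{t+1})^2
    \leq\frac14\ln^2\frac{z_k^t}{\tilde z_k^t}
    \leq\frac14\Delta(z_k^t,\tilde z_k^t),
\]
because truncation to $[0,1]$ does not increase distances. Summing over $k$
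and using \eqref{eq:open} proves \eqref{eq:stable} for $t+1$.
\end{proof}

\subsubsection{From plans to rates}

Each job chooses from its own menu, but all choices stay close to the single
plan $z^t$.

\begin{lemma}
\label{lem:rates}
If $j\in J_t$ and $h_j^t=1$, then
\[
    \frac{z_j^t}{1.8\,\beta T_t}\leq x_j^t\leq\frac{5z_j^t}{\beta T_t}.
\]
\end{lemma}

\begin{proof}
We omit the superscript $t$. Extend $\tilde h$ to a vector $\hat h$ by setting
$\hat h_j:=1$. Let $\hat z$ be the plan for $(J_t,\hat h)$, with weights
$\hat w$, and let $\hat y$ be its restriction to $J_t\setminus\{j\}$. We use
$\hat z_j$ as an intermediate quantity.

First, apply Lemma~\ref{lem:compare} to $z$ and $\hat z$, which are plans for
the same set of jobs. Job $j$ is open because $h_j=\hat h_j=1$. By
\eqref{eq:stable}, we get $\Delta(z_j,\hat z_j)\leq1/3<\Delta(1.8,1)$. Hence
\begin{equation}
\label{eq:hat}
    z_j/1.8\leq\hat z_j\leq1.8\,z_j.
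\end{equation}

Second, let $\xi:=\beta T_tx_j$. By \eqref{eq:menu} and \eqref{eq:rate}, $\xi$
is the largest number such that $(\xi,y)\in P_t(J_t)$ for some $y$ with
$F_{\tilde h}(y)\geq F_{\tilde h}(\tilde z)-1$, where the first coordinate
belongs to $j$. We claim that $\hat z_j\leq\xi\leq e\hat z_j$. Apply
\eqref{eq:super} for $\hat z$, and then \eqref{eq:pf} for $\hat z$ with the
vector $(0,\tilde z)\in P_t(J_t)$. This yields
\[
    F_{\tilde h}(\tilde z)-F_{\tilde h}(\hat y)
    \leq\sum_{k\in J_t\setminus\{j\}}\hat w_k
        \Bigl(\frac{\tilde z_k}{\hat z_k}-1\Bigr)
    \leq\hat w_j=1,
\]
so $\xi\geq\hat z_j$. For the other direction, let $y$ be a vector that attains
$\xi$. The optimality of $\hat z$ and then that of $\tilde z$ give
\[
    \ln\xi+F_{\tilde h}(\tilde z)-1
    \leq\ln\xi+F_{\tilde h}(y)
    \leq\ln\hat z_j+F_{\tilde h}(\hat y)
    \leq\ln\hat z_j+F_{\tilde h}(\tilde z).
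\]
Thus $\xi\leq e\hat z_j$. The lemma follows from \eqref{eq:hat} and $1.8e<5$.
\end{proof}

The next lemma says that the real schedule stays ahead of all simulations, so
that none of them ever needs an unknown size.

\begin{lemma}
\label{lem:ahead}
If job $k$ has not completed by time $s_t$, then its doubt in round $t$ is one
in the simulation of $I$ and in the simulation of $I-j$ for every $j\neq k$.
\end{lemma}

\begin{proof}
The claim holds for all sufficiently small $t$. Suppose that it holds for $t$,
and let $k$ be a job that has not completed by time $s_{t+1}$. If
$k\notin J_t$, its next doubts are one by \eqref{eq:update}. Otherwise
$h_k^t=1$ by induction, and $k$ runs at rate $x_k^t$ for the whole round
without completing. By Lemma~\ref{lem:rates},
\[
    p_k>40\beta T_t\cdot x_k^t\geq\frac{40}{1.8}\,z_k^t>3e^2z_k^t,
\]
since $40/1.8>22.2>3e^2$. In particular $z_k^t<p_k$, so
Lemma~\ref{lem:stability} gives $\tilde z_k^t\leq3z_k^t$ for every $j\neq k$.
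Both $p_k/z_k^t$ and $p_k/\tilde z_k^t$ thus exceed $e^2$, and
\eqref{eq:update} sets the next doubts to one.
\end{proof}

\begin{lemma}
\label{lem:implementation}
LOF respects the rate caps, uses at most $5/\beta$ of each resource, and is
nonclairvoyant.
\end{lemma}

\begin{proof}
The caps hold by \eqref{eq:rate}. Every job that runs in round $t$ has
$h_j^t=1$ by Lemma~\ref{lem:ahead}. By Lemma~\ref{lem:rates}, the sum of the
allocated bundles is therefore at most
$\frac5{\beta T_t}\sum_{j\in J_t}z_j^ta_j\leq\frac5\beta\mathbf 1$.

We show by induction that at time $s_t$ the scheduler can compute the plans
and menus of round $t$. By Lemma~\ref{lem:ahead}, a job that has not completed
has doubt one in every simulation, so its term in each objective is $\ln z_k$.
For a completed job, the scheduler knows the size and obtains the doubts from
the previous plans by \eqref{eq:update}. If $j\in J_t\setminus J_{t-1}$, the
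simulation of $I-j$ has the same plans as that of $I$ through round $t-1$, so
it can be started from a copy. Up to the first completion all doubts are one
and no history is needed, which starts the induction.
\end{proof}

While all doubts are one, the plans scale with $T_t$ and the menus depend only
on $J_t$. The infinitely many rounds near time zero therefore involve only
finitely many different allocations.

\subsubsection{Truthfulness}

\begin{lemma}
\label{lem:truthful}
LOF is truthful.
\end{lemma}

\begin{proof}
Fix an instance $I$ and a job $j$. For a time $\tau$ in round $t$, let
$g(\tau):=x_j^t$ if $r_j\leq s_t$, and let $g(\tau):=0$ otherwise. On $I$, job
$j$ completes when the integral of $g$ reaches $p_j$.

A deviation of $j$ does not change $I-j$, so it changes none of the menus
$M_j^t$. Let $b$ be the bundle of $j$ at time $\tau$ under the deviation. If
$b\neq0$, then $r_j\leq r_j'\leq s_t$ and $b\in M_j^t$. In that case
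$s:=f_j(b)$ satisfies $s\leq u_j$ and $sa_j\leq b$. The menu is downward
closed, so $sa_j\in M_j^t$ and hence $s\leq x_j^t$. Thus $f_j(b)\leq g(\tau)$
at all times, and the true progress of $j$ cannot reach $p_j$ earlier than it
does on $I$.
\end{proof}

\subsubsection{Comparing with an optimal schedule}

Fix any schedule for $I$, with completion times $C^*$. Define
\[
    m_t:=|\{k:h_k^t>0\}|\qquad\text{and}\qquad
    N_t:=|\{k:C_k^*>T_t/5\}|.
\]
Both counts include jobs that have not yet been released.

\begin{lemma}
\label{lem:recurrence}
For every $t$, we have $m_{t+1}\leq\frac54N_t+\frac14m_t$.
\end{lemma}

\begin{proof}
Let $S:=\{k:C_k^*\leq T_t/5\}$, so that exactly $N_t$ jobs lie outside $S$.
Since $T_t/5\leq s_t$, we have $S\subseteq J_t$. The fixed schedule completes
$S$ within time $T_t/5$. Hence $\sum_{k\in S}p_ka_k\leq(T_t/5)\mathbf 1$, and
$p_k\leq u_kT_t/5$ for $k\in S$. The vector with entries $5p_k$ on $S$ and
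zero elsewhere therefore lies in $P_t(J_t)$.

Let $w$ be the weights of the plan $z^t$, let $W:=\sum_{k\in J_t}w_k$, and let
$B$ be the total weight of the jobs $k\in S$ with $z_k^t\leq p_k$. Applying
\eqref{eq:pf} to the above vector gives
\[
    5B\leq\sum_{k\in S}w_k\frac{5p_k}{z_k^t}\leq W.
\]
The jobs outside $S$ contribute at most $N_t$ to $W$. A job with $z_k^t>p_k$
has weight $(h_k^t)^2$, so all such jobs contribute at most $m_t$. Thus
$W\leq N_t+B+m_t$, and we conclude that $B\leq(N_t+m_t)/4$.

If $k\in S$ has $h_k^{t+1}>0$, then $z_k^t<p_k$, so $k$ contributes one to
$B$. Hence $m_{t+1}\leq N_t+B$, which proves the lemma.
\end{proof}

\subsubsection{Completing the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:implementation} and~\ref{lem:truthful}, only the
competitive ratio remains. For large $t$ we have $N_t=0$, so
Lemma~\ref{lem:recurrence} shows that the integer $m_t$ is eventually zero. By
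Lemma~\ref{lem:ahead}, all jobs complete. Since $m_t\leq n$, the sum
$\Sigma:=\sum_{t\in\Z}2^tm_t$ is finite. Lemma~\ref{lem:recurrence} gives
\[
    \Sigma=\sum_{t\in\Z}2^{t+1}m_{t+1}
    \leq\frac52\sum_{t\in\Z}2^tN_t+\frac12\Sigma.
\]
Job $k$ is counted in $N_t$ exactly when $2^t=T_t^q<(5C_k^*)^q$, and these
powers of two sum to less than $2(5C_k^*)^q$. Therefore,
\[
    \Sigma\leq5\sum_{t\in\Z}2^tN_t\leq10\cdot5^q\sum_k(C_k^*)^q.
\]
Now let $s_t<C_k\leq s_{t+1}$. By Lemma~\ref{lem:ahead}, job $k$ is counted in
$m_i$ for all $i\leq t$. It thus contributes at least
$2^{t+1}=(s_{t+1}/\gamma)^q\geq(C_k/\gamma)^q$ to $\Sigma$. Hence
$\sum_kC_k^q\leq\gamma^q\Sigma$, and
\[
    \frac{\lVert C\rVert_q}{\lVert C^*\rVert_q}
    \leq5\gamma\cdot10^{1/q}
    =200\beta\cdot\frac{5^{1/q}}{1-2^{-1/q}}
    \leq2000\beta q.
\]
The last step uses $5^{1/q}\leq5$ and $1-2^{-v}\geq v/2$ for $v\in[0,1]$.
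\end{proof}

\subsection{Lower Bound}

The linear dependence on $q$ comes from nonclairvoyance alone. We write the
related-machines construction of~\cite{SWW95} as a packing instance.

\begin{proposition}
\label{prop:lower}
For every $q\geq1$ there is a number $D$ of resources for which every
deterministic nonclairvoyant algorithm has competitive ratio at least $q/400$
for the $\ell_q$ norm, even if all jobs are released at time zero.
\end{proposition}

\begin{proof}
Let $L:=\lfloor q\rfloor$, $n:=16^L$, and
$\sigma(k):=\sum_{i=1}^ki^{-1/2}\leq2\sqrt k$. For each nonempty set $S$ of
jobs, create a resource on which the jobs of $S$ have demand $1/\sigma(|S|)$
and all others have demand zero. The singletons make the demands normalized.
All caps are one.

The adversary fixes the sizes as follows. While $k$ jobs are unfinished, the
first of them to receive $k^{-1/2}$ units of work completes, with ties broken
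arbitrarily. The sizes are then a permutation of $(i^{-1/2})_{i\leq n}$.
Running each job $j$ at rate $p_j$ is feasible and completes all jobs at time
one. The optimal norm is thus at most $n^{1/q}\leq16$.

For $k\in\{16,16^2,\ldots,16^L\}$, consider the period in which the number of
unfinished jobs lies in $(k/16,k]$. At its start, each unfinished job has
received at most $k^{-1/2}$ units of work. The $3k/16$ jobs of size $i^{-1/2}$
with $k/16<i\leq k/4$ complete in this period, and each needs at least
$k^{-1/2}$ more units. The total rate is at most $2\sqrt k$, so the period
lasts at least $3/32$. The last job thus completes no earlier than $3L/32$,
and the ratio is at least $3L/512\geq q/400$.
\end{proof}

\section{Sharing Incentive and Pareto Efficiency}
\label{sec:fairness}

We now ask which of the other properties of DRF can accompany truthfulness.
An algorithm has \emph{sharing incentive at all times} if every active job $j$
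always runs at rate at least $\min\{u_j,1/|A(\tau)|\}$. It is \emph{Pareto
efficient at all times} if every active job always runs at its cap or has
positive demand on a fully used resource.

DRF raises all rates at equal speed and freezes a job when it reaches its cap
or one of its resources fills up. No resource fills up below rate
$1/|A(\tau)|$, so DRF has both properties. PF is Pareto efficient by
definition. Its optimal resource prices sum to at most $|A(\tau)|$, and a job
below its cap runs at the reciprocal of the price of its demand vector. Hence
PF has sharing incentive as well.

\subsection{An Impossibility Result}

In the following instance, a job slows down a few short jobs so that they are
still present when its rivals arrive. The short jobs then hold back the
rivals, and the job collects the capacity that this frees.

\begin{theorem}
\label{thm:impossible}
Consider any deterministic algorithm, online or offline, that has sharing
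incentive and is Pareto efficient at all times. For every integer $K\geq1$,
there is an instance with three resources and $n=6K(K+1)$ jobs in which some
job completes no earlier than time $5K/6$, but has true completion time at
most $4$ under a deviation. In particular, the algorithm is not truthful, and
a deviation can gain a factor of $\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
Let $N:=n-K-1\geq5n/6$ and $\delta:=K/n$. The instance has the following jobs.
\begin{itemize}[nosep]
    \item Job $j$ has release time $0$, demands $(1,0,0)$, cap $\delta$, and
    size $2\delta$.
    \item There are $K$ \emph{short} jobs with release time $0$, demands
    $(0,1,1)$, cap $1$, and size $1/K$.
    \item There are $N$ \emph{long} jobs with release time $1$, demands
    $(1,1,0)$, cap $1$, and size $n$.
\end{itemize}
The long jobs cannot complete before time $1+n$.

\emph{The honest report.}
Before time one, only the short jobs use resources $2$ and $3$. By Pareto
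efficiency their total rate is one while any of them is active, so they all
complete by time one. Because of its cap, job $j$ then has at least $\delta$
units of work left. Afterwards, sharing incentive gives each long job rate at
least $1/(N+1)$, which leaves at most $1/(N+1)$ of resource $1$ for $j$. Thus
$C_j\geq1+\delta(N+1)\geq5K/6$.

\emph{The deviation.}
Let $j$ report demands $(\delta,0,1)$, cap $1$, and size $2$. At an assigned
rate $x$, its true progress rate is $\delta x$. Its true completion time
therefore equals its completion time in the modified instance. Suppose for a
contradiction that this exceeds $4$.

Before time one, $j$ and the short jobs all have demand one on resource $3$.
Sharing incentive forces each of them to run at rate exactly $1/(K+1)$. At
time one, each short job has $1/K-1/(K+1)=6/n$ units of work left.

While all $n$ jobs are active, each runs at rate at least $1/n$. The $n-1$
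jobs other than $j$ share resource $2$, so each short job runs at rate at most
$2/n$. Hence all $n$ jobs are active throughout $[1,4)$. On this interval, the
short jobs use at least $\delta$ of resource $2$, so the long jobs have total
rate at most $1-\delta$. Likewise, the short jobs have total rate at most
$1-N/n$.

By Pareto efficiency, at each such time $j$ is at its cap, resource $1$ is
fully used, or resource $3$ is fully used. In the first two cases its assigned
rate is one, and in the third it is at least $N/n\geq5/6$. So $j$ receives at
least $5/2>2$ units of work during $[1,4)$, a contradiction.
\end{proof}

\subsection{Approximate Sharing Incentive}

The capacity that LOF leaves unused can be divided equally without harming
truthfulness, provided that the number of shares cannot be manipulated. Let
$n(\tau)$ be the number of jobs released by time $\tau$.

\begin{corollary}
\label{cor:sharing}
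For every $q\geq1$ and $\varepsilon\in(0,1]$, there is a truthful
deterministic nonclairvoyant algorithm that is
$(10^4q/\varepsilon)$-competitive for the $\ell_q$ norm and always runs every
active job $j$ at rate at least $\min\{u_j,(1-\varepsilon)/n(\tau)\}$.
\end{corollary}

\begin{proof}
Take LOF with $\beta:=5/\varepsilon$. Run each active job at the larger of its
LOF rate and $\min\{u_j,(1-\varepsilon)/n(\tau)\}$. Every job completes no
later than under LOF. This gives the competitive ratio, and it reveals each
size in time to simulate LOF. By Theorem~\ref{thm:main}, each resource has
load at most $\varepsilon+(1-\varepsilon)$.

The change adds the cube $[0,(1-\varepsilon)/n(\tau)]^D$ to the bundles
offered to $j$ from its release onwards. After that release, $n(\tau)$ is one
plus the number of other released jobs, whatever $j$ reports. The proof of
Lemma~\ref{lem:truthful} therefore applies to the enlarged menus.
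\end{proof}

This guarantee is weaker than the one in Theorem~\ref{thm:impossible}, since
it loses a factor of $1-\varepsilon$ and counts completed jobs. The two
results thus leave open whether some truthful $O(1)$-competitive algorithm is
Pareto efficient at all times.

\section{Conclusion}

Neither the loss of $\sqrt D$ under DRF nor the manipulability of PF is
unavoidable. A nonclairvoyant scheduler can be exactly truthful for completion
times and $O(1)$-competitive under arbitrary packing constraints, and its
dimension-free ratio for $\ell_q$ norms can match the best one possible
without incentives. It must differ from both policies, because their common
axioms allow a polynomial gain from lying. Our algorithm rests on a simulation
in which the influence of any one job stays bounded over the whole execution.

Besides Pareto efficiency, three questions remain. The first is the best
constant. The second is weighted completion time: a heavy job can change the
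service of a light job by an unbounded factor, so our stability argument does
not apply. The third is whether jobs with private speeds on unrelated machines
can be scheduled truthfully with a constant ratio.

\section*{Methods and AI Use}

The results and text of this paper were produced by an AI system, starting
from~\cite{BIL26}. The proofs have not been refereed or formally verified.

\appendix

\section{Manipulating DRF and Partial Allocation}
\label{app:examples}

In both examples all caps equal one, so they impose no additional constraint.
The deviating job only adds a resource that it does not need. Its true
progress rate therefore equals its assigned rate.

\subsection{DRF with Simultaneous Arrivals}

\begin{proposition}
\label{prop:drf}
Under DRF with five resources and all jobs released at time zero, a deviation
can lower a job's completion time by a factor of $\Omega(n)$.
\end{proposition}

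\begin{proof}
Let $N\geq3$, and consider the following $4N+2$ jobs.
\begin{itemize}[nosep]
    \item Job $j$ has demands $(1/N,0,0,1,0)$ and size $(N+2)/4$.
    \item Job $k$ has demands $(0,1,1,0,0)$ and size $3/4$.
    \item There are $N$ long jobs with demands $(1,1,0,0,1)$ and size $N^2$.
    \item There are $3N$ short jobs with demands $(0,0,0,0,1)$ and size
    $1/(4N)$.
\end{itemize}
In both runs below, resource $5$ initially freezes the long and short jobs at
rate $1/(4N)$, and the short jobs complete at time one. The long jobs stay
active until at least time $N^2$.

If $j$ is honest, then during $[0,1)$ job $k$ runs at rate $3/4$ and $j$ at
rate one. So $k$ completes at time one. Afterwards, resource $1$ freezes $j$
and the long jobs at rate $1/(N+1/N)<1/N$. Hence $C_j\geq1+N(N-2)/4$.

If $j$ reports $(1/N,0,1,1,0)$, then during $[0,1)$ resource $3$ freezes $j$
and $k$ at rate $1/2$. At time one, $k$ has $1/4$ units left and $j$ has
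$N/4$. Now resource $2$ freezes $k$ and the long jobs at rate $1/(N+1)$, and
the rate of $j$ rises to $N/(N+1)$. Both $j$ and $k$ complete at time
$1+(N+1)/4$.
\end{proof}

\subsection{Partial Allocation}

For a set $A$ of jobs, let $\Pi(A)$ be the largest product of their rates in a
feasible allocation, with $\Pi(\emptyset):=1$. PA~\cite{CGG13} multiplies the
PF rate of $j$ by the factor by which $j$ reduces the product of the other PF
rates. That is, it gives $j$ the rate $\Pi(A)/\Pi(A\setminus\{j\})$.

\begin{proposition}
\label{prop:pa}
The algorithm that applies PA to the active set at all times is not truthful.
\end{proposition}

\begin{proof}
Job $j$ has demands $(1/2,0,0,1)$ and size $7/4$, and job $k$ has demands
$(0,1,1,0)$ and size $1$. Both are released at time zero. At time one, a set
$H$ of four jobs with demands $(1,1,0,0)$ and size $10$ arrives.

If $j$ is honest, then $j$ and $k$ run at rate one until $k$ completes at time
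one. We have $\Pi(H)=4^{-4}$ and $\Pi(H\cup\{j\})=2\cdot5^{-5}$, so $j$ then
runs at rate $512/3125$. Its remaining $3/4$ units complete after time $5.5$.

If $j$ reports $(1/2,0,1,1)$, then $j$ and $k$ run at rate $1/4$ until time
one, when they have $3/2$ and $3/4$ units left. We have
$\Pi(H\cup\{j\})=2\cdot5^{-5}$ and $\Pi(H\cup\{k\})=5^{-5}$. For all six jobs,
the largest product subject to resources $1$ and $2$ is attained by the rates
$1/6$ on $H$, $2/3$ for $j$, and $1/3$ for $k$. These rates also respect
resources $3$ and $4$, so $\Pi(H\cup\{j,k\})=\frac29\cdot6^{-4}$. Thus $j$ runs
at rate $3125/5832$ and $k$ at half this rate. They complete together, before
time $3.8$.
\end{proof}

\end{document}
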